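\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\prog}{\mathscr{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dyck}{\mathsf{Dyck}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\dip}{\mathsf{dip}}
\newcommand{\offset}{\mathsf{offset}}
\newcommand{\Parikh}{\mathsf{Parikh}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\wo}{{\bullet}}
\newcommand{\wc}{{\bar{\bullet}}}

\title{A Short Proof that Dyck Inclusion for\\ Asynchronous Programs is EXPSPACE-Complete}
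\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asynchronous program refines a Dyck specification if all of its traces are well bracketed. Baumann, Ganardi, Majumdar, Thinniyam, and Zetzsche proved that deciding this property is $\EXPSPACE$-complete. Their upper bound replaces the context-free language of each task by a regular one, using downward closures for an ordering that is not a well-quasi-ordering. We give a short proof in which the tasks remain context-free. It evaluates a run by cancelling brackets, after replacing all but at most two of them by wildcards. In a correct program, this produces exponentially many values inside tasks and doubly exponentially many between tasks. We store the former in the nonterminals and the latter in the global state. What remains is a state reachability question, which is solved by guessing a run.
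\end{abstract}

\section{Introduction}

In an asynchronous program, work is divided into tasks that wait in an unordered buffer. One task at a time is taken from the buffer and runs without interruption. It may call recursive procedures, update a finite shared state, emit events, and put new tasks into the buffer. The event sequences of the accepting executions form the language of the program, and refinement of a specification means inclusion of this language in another one.

Dyck languages are natural specifications here, since they express disciplines such as reference counting, in which each release must be paired with an earlier acquisition. Baumann, Ganardi, Majumdar, Thinniyam, and Zetzsche~\cite{BGMTZ} showed that inclusion in a Dyck language is $\EXPSPACE$-complete, and thus no harder than emptiness~\cite{GM}. The purpose of this paper is to give a simpler proof of their theorem.

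The difficulty lies in the upper bound. The proof in~\cite{BGMTZ} first solves the problem for succinctly presented vector addition systems with states (VASS). It then builds three auxiliary programs, one for each way in which a word can fail to be well bracketed, and translates them into VASS. For this, each task must be replaced by a finite automaton that accounts both for its spawns and for its brackets on either side of two markers. This is achieved by a downward closure construction for a new ordering, which involves Presburger formulas for pumps, succinct grammars, and transducers.

Our proof needs neither this construction nor the detour through VASS. Apart from textbook facts on grammars and Savitch's theorem~\cite{Savitch}, everything used for the upper bound is proved below. There are three ingredients.

\subparagraph*{Bounding Reduced Words}
The \emph{reduct} of a word is what remains after cancelling matching brackets. In a correct program, the reduct of any subtree of a task execution has at most exponential length, by pumping. The reduct of the trace emitted up to the end of a task has at most doubly exponential length, because by Rackoff's argument the run can be completed with doubly exponentially many further tasks. Hence an accepting run that exceeds either bound already refutes the inclusion.

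\subparagraph*{Forgetting Bracket Types}
With several types of brackets, there are too many words of these lengths. However, an error remains visible if we retain two suitable brackets and turn all others into wildcards that match every type. The retained brackets play the role of the markers in~\cite{BGMTZ}, with one important difference: they still take part in cancellation. Consequently, introducing wildcards never makes a reduct longer, and a reduct is now described by six numbers and two letters.

\subparagraph*{Keeping Tasks Context-Free}
Reducts can be computed bottom-up in a derivation tree, so there is no need to read a task from left to right. We record them in the nonterminals, which gives an ordinary grammar of exponential size that generates only spawns. Rackoff's bound on the number of executed tasks does not depend on the grammar at all. We can therefore guess a run task by task, and consult the grammar only to confirm that a task can supply the guessed spawns.

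\subparagraph*{Related Work}
The closest work is~\cite{BGMTZ}, which to our knowledge contains the only earlier proof of the theorem. The pumping argument in Lemma~\ref{lem:bounds}(1) is their analysis of tame pumping~\cite[Section~5]{BGMTZ}, and Lemma~\ref{lem:bounds}(2) is a counterpart, with a more direct proof, of their offset bound for VASS~\cite[Section~4]{BGMTZ}. Their downward closure theorem is of independent interest, and we do not reprove it. The same authors study Dyck inclusion for context-bounded multi-pushdown systems in~\cite{POPL}.

Computing the reducts of nonterminals, and rejecting when one becomes too long, is the method by which Berstel and Boasson~\cite{BB}, extending Knuth~\cite{Knuth}, decide Dyck inclusion for context-free languages. That problem is in fact solvable in polynomial time~\cite{TM}. Lemma~\ref{lem:rackoff} is Rackoff's induction~\cite{Rackoff}, which has been applied to infinitely branching systems before~\cite{GHPR}. Lemma~\ref{lem:cover} is also known, even with an $\mathsf{NP}$ bound~\cite{VSS}. Our contribution is the evaluation with wildcards, which allows these elementary arguments to be combined directly.

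\section{Language-Theoretic Preliminaries}

\subparagraph*{General Definitions}
Multisets over an alphabet $\Gamma$ are vectors $\mm\in\N^\Gamma$, added and compared componentwise. We write $|\mm|$ for the sum of the entries and $[a]$ for the multiset with the single element $a$. For a word $w$, possibly over a larger alphabet, $\Parikh(w)\in\N^\Gamma$ counts the occurrences of each letter of $\Gamma$.

\subparagraph*{Context-Free Languages}
All productions of our grammars have the form $A\to BC$ or $A\to\alpha$, where $B,C$ are nonterminals and $\alpha$ is a terminal or $\varepsilon$. Any grammar can be brought into this form in polynomial time without changing the languages of its nonterminals. A \emph{tree} is a derivation tree with a nonterminal at the root and with terminals or $\varepsilon$ at the leaves. The word spelled by the leaves is its \emph{yield}.

A derivation $A\Rightarrow^* uAv$ with terminal words $u,v$ is called a \emph{pump}. Two nodes with the same nonterminal on a path of a tree determine a pump, which we \emph{cut out} by replacing the upper subtree with the lower one. If there are $n$ nonterminals and none is repeated on any path, then the yield has length at most $2^n$.

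\subparagraph*{Dyck Language}
Let $X$ be an alphabet of \emph{opening brackets}, let $\bar X=\{\bar x\mid x\in X\}$ consist of the corresponding \emph{closing brackets}, and let $\Sigma=X\cup\bar X$. The \emph{reduct} $\red(w)$ of a word $w$ is obtained by erasing all letters that are not brackets and then deleting factors $x\bar x$, $x\in X$, as long as possible. Two deletable factors never overlap, so the order of deletions is irrelevant, and
\begin{equation}\label{eq:morphism}
 \red(uv)=\red\bigl(\red(u)\,\red(v)\bigr).
\end{equation}
The \emph{Dyck language} is $\Dyck_X=\{w\in\Sigma^*\mid\red(w)=\varepsilon\}$.

As in~\cite{BGMTZ}, $\offset(w)$ is the number of opening brackets in $w$ minus the number of closing ones, and $\dip(w)$ is the maximum of $-\offset(u)$ over all prefixes $u$ of $w$, including $\varepsilon$. Deletions change neither quantity, so both are zero on $\Dyck_X$.

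Suppose that $w$ is a factor of a word with reduct $\varepsilon$. Then $\red(w)$ has no factor $x\bar y$ with $x\neq y$, since neither of these two letters could ever be deleted. Hence $\red(w)\in\bar X^iX^j$, where $i=\dip(w)$ and $j-i=\offset(w)$. For such $w$ we therefore have
\begin{equation}\label{eq:length}
 |\red(w)|=2\,\dip(w)+\offset(w).
\end{equation}

\section{Asynchronous Programs}

We use the model of~\cite{GM} as formulated in~\cite{BGMTZ}. A \emph{program} $\prog=(Q,\Sigma,\Gamma,\cG,\Delta,q_0,q_f,\gamma_0)$ has a finite set $Q$ of states with $q_0,q_f\in Q$, disjoint alphabets $\Sigma$ of events and $\Gamma$ of handler names with $\gamma_0\in\Gamma$, and a grammar $\cG$ with terminals $\Sigma\cup\Gamma$. The finite set $\Delta$ consists of \emph{rules} $q\xhookrightarrow{a,A}q'$, where $q,q'\in Q$, $a\in\Gamma$, and $A$ is a nonterminal. We write $|\prog|$ for the length of the description of $\prog$.

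A \emph{configuration} is a pair $(q,\mm)\in Q\times\N^\Gamma$, and $\mm$ is its \emph{buffer}. A \emph{step} from $(q,\mm)$ consists of a rule $q\xhookrightarrow{a,A}q'$ with $\mm(a)\ge1$ and a tree with root $A$. If $w$ is the yield of this tree, the step leads to
\[ (q',\ \mm-[a]+\Parikh(w)). \]
We say that it \emph{executes} $a$ and \emph{spawns} $\Parikh(w)$. A \emph{run} is a finite sequence of consecutive steps. Unless stated otherwise, it starts in $(q_0,[\gamma_0])$, and it is \emph{accepting} if it moreover ends in state $q_f$. Its \emph{yield} is the concatenation of the yields of its trees. The language $L(\prog)$ consists of the yields of the accepting runs, with handler names erased.

Runs are \emph{monotone}: if a tree in a run is replaced by one with the same root that spawns at least as much, the result is again a run, through the same states.

\begin{theorem}[Main Theorem; Baumann et al.~\cite{BGMTZ}]\label{thm:main}
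The following problem is $\EXPSPACE$-complete: given an alphabet $X$ and a program $\prog$ with events $\Sigma=X\cup\bar X$, is $L(\prog)\subseteq\Dyck_X$?
\end{theorem}

The lower bound comes from the following classical result.

\begin{proposition}[Lipton~\cite{Lipton}]
Consider a VASS, that is, a finite graph of states with counters over $\N$, in which every edge increments or decrements one counter by one. It is $\EXPSPACE$-hard to decide whether a given state $q_f$ is reachable from a given state $q$ with all counters initially zero.
\end{proposition}

Following~\cite{GM}, we turn the counters into handler names and add one more name $\gamma_0$. An edge that increments $a$ becomes a rule that executes $\gamma_0$ and yields $\gamma_0a$. An edge that decrements $a$ becomes a rule that executes $a$ and yields $\varepsilon$. From a new initial state $q_0$, a single rule leads to $q$; it executes $\gamma_0$ and yields $\bar x\gamma_0$. The language of this program is $\{\bar x\}$ if $q_f$ is reachable, and is empty otherwise. Since $\EXPSPACE$ is closed under complement, hardness follows.

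For the upper bound, fix a program $\prog$ with $n$ nonterminals and $d$ handler names.

\section{Bounding Runs and Reduced Words}

\subsection{Short runs}

Let $R(k)=(2k)^{(d+1)!}$. The next bound depends neither on the grammar nor on the configuration from which we start.

\begin{lemma}\label{lem:rackoff}
Consider any program with at most $k$ states and $d$ handler names. If a state $q$ is reachable from a configuration $c$, then it is reachable from $c$ in at most $R(k)$ steps.
\end{lemma}

\begin{proof}
For $I\subseteq\Gamma$, define \emph{$I$-runs} like runs, but with buffers in $\N^I$: handlers outside $I$ are not recorded and may be executed at any time. We show by induction on $i=|I|$ that, from any configuration, a shortest $I$-run to $q$ has at most $(2k)^{(i+1)!}$ steps. Such a run repeats no configuration, which settles the case $i=0$.

Let $i\ge1$ and $\ell=(2k)^{i!}$. At most $k\ell^i$ configurations have all buffer entries below $\ell$. So within $k\ell^i$ steps, the run either ends or arrives at some $(q',\mm)$ with $\mm(a)\ge\ell$ for some $a\in I$. In the second case, forget the entry for $a$. The rest of the run becomes an $(I\setminus\{a\})$-run to $q$, and by induction it can be replaced by one with at most $\ell$ steps. The replacement executes $a$ at most $\ell$ times, so its rules and trees also form an $I$-run from $(q',\mm)$. Thus a shortest $I$-run has at most $k\ell^i+\ell\le 2k\ell^i\le\ell^{i+1}=(2k)^{(i+1)!}$ steps.
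\end{proof}

\subsection{Short reducts}

We use two thresholds, one for the inside of tasks and one for the boundaries between them:
\[ K=(2n+1)\,2^n, \qquad H=2^n\,R(|Q|). \]

\begin{lemma}\label{lem:bounds}
Suppose that $L(\prog)\subseteq\Dyck_X$. Then every accepting run has the following properties.
\begin{enumerate}
\item If $w$ is the yield of a subtree of one of its trees, then $|\red(w)|\le K$.
\item If $w$ is the yield of its first $i$ steps, for some $i$, then $|\red(w)|\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a nonterminal \emph{useful} if it occurs in some accepting run, and call a tree useful if all its nonterminals are. Taking subtrees and cutting out pumps preserves usefulness of trees.

Let $A\Rightarrow^*uAv$ be a pump with $A$ useful. Insert $j$ copies of it at an occurrence of $A$ in an accepting run. By monotonicity, we obtain an accepting run with yield $y\,u^jz\,v^jy'$, where $y,z,y'$ do not depend on $j$. For every $j$, this word has offset and dip zero. Hence
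\begin{equation}\label{eq:pump}
 \offset(uv)=0 \qquad\text{and}\qquad \offset(u)\ge0.
\end{equation}
In particular, cutting pumps out of a useful tree does not change the offset of its yield. When no more pumps can be cut out, at most $2^n$ letters remain, so
\begin{equation}\label{eq:offset}
 |\offset(w)|\le2^n \quad\text{for the yield $w$ of every useful tree.}
\end{equation}

\emph{Part 1.} The subtree in question is useful. Consider a nonempty prefix of $w$ and the leaf $\lambda$ that carries its last letter. Cutting out a pump $A\Rightarrow^*uAv$ on the path from the root to $\lambda$ deletes the factor $u$ from the prefix ending at $\lambda$. By~\eqref{eq:pump}, this does not increase the offset of that prefix. Repeat this until the path contains at most $n$ nonterminals. The prefix is then a concatenation of the yields of at most $n$ useful trees, namely those branching off to the left of the path and the one rooted at the parent of $\lambda$. By~\eqref{eq:offset}, its offset is at least $-n2^n$, and so is the offset of the original prefix. Thus $\dip(w)\le n2^n$, and \eqref{eq:length} and~\eqref{eq:offset} give $|\red(w)|\le K$.

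\emph{Part 2.} By Lemma~\ref{lem:rackoff}, the first $i$ steps can be extended to an accepting run by at most $R(|Q|)$ steps. Let $z$ be the yield of these additional steps. Their trees are useful, so \eqref{eq:offset} gives $\offset(w)=-\offset(z)\le H$. Since $\dip(w)=0$, the claim follows from~\eqref{eq:length}.
\end{proof}

Usefulness and condition~\eqref{eq:pump} are needed only in this proof. The algorithm tests neither.

\section{Checking Dyck Inclusion for Programs}

We now reduce non-inclusion to state reachability in a single program without events.

\subsection{Forgetting bracket types}

Add a new pair of brackets $\wo,\wc$, the \emph{wildcards}, and call the brackets in $\Sigma$ \emph{named}. We extend $\red$ by allowing the deletion of a factor $x\bar y$, for $x,y\in X\cup\{\wo\}$, whenever $x=y$ or $\wo\in\{x,y\}$. Deletable factors still cannot overlap, so reducts are well defined and \eqref{eq:morphism} remains true.

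A \emph{blurring} of a word replaces any number of its opening brackets by $\wo$ and any number of its closing brackets by $\wc$. For example, if $x\ne y$, then the word $xxy\bar y\bar y\bar x$ has the blurring $\wo x\wo\wc\bar y\wc$, whose reduct $\wo x\bar y\wc$ still shows the mismatch.

\begin{lemma}\label{lem:blur}
Let $w\in(\Sigma\cup\Gamma)^*$.
\begin{enumerate}
\item Every blurring $w'$ of $w$ satisfies $|\red(w')|\le|\red(w)|$.
\item If $\red(w)\neq\varepsilon$, then $\red(w')\ne\varepsilon$ for some blurring $w'$ with at most two named brackets.
\end{enumerate}
\end{lemma}

\begin{proof}
The deletions that lead from $w$ to $\red(w)$ can be performed at the same positions in any blurring $w'$. They leave a blurring $z$ of $\red(w)$, and $\red(w')=\red(z)$. This proves Part~1.

For Part~2, suppose first that $\red(w)$ has a factor $x\bar y$, necessarily with $x\ne y$. Retain these two occurrences in $w$ and blur all other brackets. They are adjacent in $z$, and each could only be deleted together with the other, so both survive. If there is no such factor, then $\red(w)\in\bar X^*X^*$. In this case blur all brackets; then $z$ is nonempty and has no deletable factor.
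\end{proof}

Let $S_k$ consist of an overflow symbol $\bot$ and all reducts of length at most $k$ with at most two named brackets. We call its elements \emph{summaries}. Every summary other than $\bot$ has the form
\[ z_0\,b_1\,z_1\,b_2\,z_2 \qquad\text{with } z_0,z_1,z_2\in\wc^*\wo^* \text{ and } b_1,b_2\in\Sigma\cup\{\varepsilon\}. \]
We store it as six binary numbers together with $b_1$ and $b_2$. In particular,
\[ |S_k|\le\sigma(k):=1+(2|X|+1)^2(k+1)^6. \]
For summaries $s$ and $t$, let
\[
 s\circ_k t=\begin{cases}
 \red(st) & \text{if $s,t\ne\bot$ and $|\red(st)|\le k$,}\\
 \bot & \text{otherwise.}
 \end{cases}
\]
This is computable in time polynomial in the binary representations, because $st$ consists of at most $16$ blocks of equal letters, and adjacent blocks cancel by subtraction. The result belongs to $S_k$ unless it has more than two named brackets.

\subsection{Recording summaries in the program}

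Define a grammar $\cG'$ with terminals $\Gamma$. Its nonterminals are the pairs $(A,s)$ of a nonterminal of $\cG$ and a summary $s\in S_K$. The productions of $\cG$ are translated as follows.
\begin{itemize}
\item $A\to\alpha$ with $\alpha\in\Gamma\cup\{\varepsilon\}$ gives $(A,\varepsilon)\to\alpha$.
\item $A\to b$ with $b\in\Sigma$ gives $(A,s)\to\varepsilon$ for each of the two blurrings $s$ of $b$.
\item $A\to BC$ gives $(A,s\circ_Kt)\to(B,s)(C,t)$ for all $s,t\in S_K$ with $s\circ_Kt\in S_K$.
\end{itemize}
The program $\prog'$ has grammar $\cG'$, handler names $\Gamma$, states $Q\times S_H$, initial state $(q_0,\varepsilon)$, and initial handler $\gamma_0$. Each rule $q\xhookrightarrow{a,A}q'$ of $\prog$ gives the rules
\[ (q,r)\xhookrightarrow{a,\,(A,s)}(q',\,r\circ_Hs) \qquad\text{for all $r\in S_H$ and $s\in S_K$ with $r\circ_Hs\in S_H$.} \]
In place of a final state, $\prog'$ has a set of \emph{bad} states: the pairs $(q_f,r)$ with $r\neq\varepsilon$, including $(q_f,\bot)$.

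\begin{proposition}\label{prop:reduction}
$L(\prog)\not\subseteq\Dyck_X$ if and only if some run of $\prog'$ ends in a bad state.
\end{proposition}

\begin{proof}
Take a run of $\prog$ with $\ell$ steps and yield $w$, together with a blurring $w'$ of $w$. We assign \emph{values} to its nodes and configurations. The parent of a leaf receives the corresponding bracket of $w'$, or $\varepsilon$ if the leaf is not a bracket. A node whose children have values $s$ and $t$ receives $s\circ_Kt$. The configurations receive $r_0=\varepsilon$ and $r_i=r_{i-1}\circ_Hs_i$, where $s_i$ is the value at the root of the $i$-th tree.

If no value has more than two named brackets, then attaching the values to the nonterminals and states, and replacing the bracket leaves by $\varepsilon$, gives a run of $\prog'$. By construction, every run of $\prog'$ arises in this way. Moreover, by~\eqref{eq:morphism} and induction, each value other than $\bot$ is the reduct of the corresponding factor of $w'$. This factor is the blurred yield of the subtree in the case of a node, and of the first $i$ steps in the case of $r_i$.

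Suppose that $L(\prog)\not\subseteq\Dyck_X$. Choose an accepting run with $\red(w)\ne\varepsilon$, and choose $w'$ by Lemma~\ref{lem:blur}(2). Since $w'$ has at most two named brackets, so does every value. We obtain a run of $\prog'$ ending in $(q_f,r_\ell)$, where $r_\ell$ is either $\bot$ or $\red(w')\neq\varepsilon$. This state is bad.

Now suppose that $L(\prog)\subseteq\Dyck_X$, and consider a run of $\prog'$ ending in a state $(q_f,r_\ell)$. It arises from an accepting run of $\prog$. By Lemmas~\ref{lem:bounds} and~\ref{lem:blur}(1), the factors of $w'$ corresponding to nodes have reducts of length at most $K$, and those corresponding to configurations have reducts of length at most $H$. Thus, by induction, no value is $\bot$. Hence $r_\ell=\red(w')$, and $|\red(w')|\le|\red(w)|=0$. The state is not bad.
\end{proof}

\subsection{The algorithm}

A nonterminal \emph{covers} $\pp\in\N^\Gamma$ if it derives a terminal word $w$ with $\Parikh(w)\ge\pp$. The following standard fact is proved in Section~\ref{sec:cover}.

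\begin{lemma}\label{lem:cover}
Given a grammar, a nonterminal $A$, and a multiset $\pp$ in binary, one can decide in $\PSPACE$ whether $A$ covers $\pp$.
\end{lemma}

Let $T=R(|Q|\,\sigma(H))$. Algorithm~\ref{alg:main} searches nondeterministically for a run of $\prog'$ that reaches a bad state within $T$ steps.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{A nondeterministic test for $L(\prog)\not\subseteq\Dyck_X$.}\label{alg:main}
Construct $\cG'$ and set $(q,r,\mm):=(q_0,\varepsilon,[\gamma_0])$.\;
\For{$i:=1$ \KwTo $T$}{
 Guess a rule $q\xhookrightarrow{a,A}q'$ of $\prog$, a summary $s\in S_K$, and $\pp\in\N^\Gamma$ with $|\pp|\le T$.\;
 Reject unless $\mm(a)\ge1$, $r\circ_Hs\in S_H$, and $(A,s)$ covers $\pp$ in $\cG'$ (Lemma~\ref{lem:cover}).\;
 Set $(q,r,\mm):=(q',\ r\circ_Hs,\ \mm-[a]+\pp)$.\;
 Accept if $(q,r)$ is bad.\;
}
Reject.\;
\end{algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
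Suppose that the algorithm accepts. For each iteration, choose a tree with root $(A,s)$ that spawns at least $\pp$. These trees give a run of $\prog'$ to a bad state, whose buffer is always at least the stored multiset $\mm$.

Conversely, suppose that $\prog'$ can reach a bad state. It has at most $|Q|\sigma(H)$ states and $d$ handler names, so by Lemma~\ref{lem:rackoff} it can do so within $T$ steps. Such a run executes at most $T$ handler instances. The algorithm can follow it, guessing as $\pp$ those instances spawned by the current step that are executed later in the run. By Proposition~\ref{prop:reduction}, the algorithm therefore has an accepting computation exactly if $L(\prog)\not\subseteq\Dyck_X$.

It remains to bound the space. Since $|S_K|$ is exponential in $|\prog|$, the grammar $\cG'$ can be written down in exponential time. Furthermore,
\[ \log H=n+(d+1)!\,\log(2|Q|), \qquad \log T=(d+1)!\cdot O(\log|\prog|+\log H), \]
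and both quantities are $2^{O(|\prog|\log|\prog|)}$. As $|\mm|\le1+T^2$ throughout, all variables fit into exponentially many bits. The operation $\circ_H$ and the test of Lemma~\ref{lem:cover} use polynomial space on inputs of exponential size. Non-inclusion is thus decidable in nondeterministic exponential space, which equals $\EXPSPACE$ by Savitch's theorem~\cite{Savitch}. Closure under complement finishes the proof.
\end{proof}

\section{Covering Spawns and the Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

We use the familiar device of exploring the lighter subtree first; compare the derivations of small index in~\cite{EGKL}. The weight of a subtree is the number of letters it has to supply.

First compute, in polynomial time, the nonterminals that derive no terminal word. Reject if $A$ is one of them, and otherwise remove them along with all productions that mention them. Every remaining nonterminal covers $\mathbf0$. Then run the following nondeterministic procedure $\Cover(A,\pp)$, and accept if it returns.
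\begin{enumerate}
\item If $\pp=\mathbf0$, return. Otherwise, guess a production of $A$.
\item If the production is $A\to\alpha$, return if $\pp\le\Parikh(\alpha)$, and reject otherwise.
\item If it is $A\to BC$, guess a decomposition $\pp=\pp_1+\pp_2$. Suppose that $|\pp_1|\le|\pp_2|$; the other case is symmetric. Call $\Cover(B,\pp_1)$ recursively. Then overwrite $(A,\pp)$ with $(C,\pp_2)$ and go to step~1.
\end{enumerate}

If a call returns, then its nonterminal covers its multiset, by induction on the length of the computation. Conversely, if a tree witnesses that $A$ covers $\pp$, then the procedure can return by following this tree. In step~3, it takes for $\pp_1$ the componentwise minimum of $\pp$ and the spawns of the left subtree, so that the right subtree spawns at least $\pp_2$.

Each recursive call at least halves $|\pp|$, and a call with $\pp=\mathbf0$ returns at once. The recursion depth is therefore $O(\log(|\pp|+2))$. Each level stores a production and a constant number of multisets bounded by the input multiset. The procedure thus uses polynomial space, and Savitch's theorem makes it deterministic. \qed

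\end{document}
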